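\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\HS}{\mathcal S_2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ot}{\mathbin{\tilde\otimes}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Quantifying deviations from separability\\ at the parametric rate in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Separable covariance models are used when the dimension of space-time data is too large for an unstructured estimate. The usual estimator of their approximation error is built on the empirical covariance operator, and it can fail completely in this situation. We show that the approximation error can nevertheless be estimated without any curse of dimensionality. From $n$ independent observations, the relative Hilbert--Schmidt distance between a covariance operator and the set of sums of $R$ separable operators can be estimated with mean squared error at most $c_0RK/n$. Here $c_0$ is an absolute constant and $K$ bounds a kurtosis parameter; $K=3$ covers all Gaussian distributions. No condition is imposed on the dimensions, the effective rank or the spectral gaps, and exact separability is included. The bound is minimax optimal for every fixed $R$, and its dependence on $R$ is optimal up to a squared logarithm. In contrast, the optimal separable approximation itself has no uniformly consistent estimator. The rate extends to $\phi$-mixing time series. As applications we obtain dimension-free confidence intervals and tests for exact and approximate separability.
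\end{abstract}

\section{Introduction}

Observations indexed by both space and time arise in climatology, neuroimaging and phonetics, and their analysis usually starts from the covariance operator. For $p$ locations and $q$ time points this operator has $p^2q^2$ entries, far more than a typical sample can determine. The standard remedy is \emph{separability}, that is, a factorization of the covariance into a spatial and a temporal operator. Sums of a few separable operators give a more flexible model \cite{TH,MSP,PR}. Tests of exact separability are available for multivariate data \cite{MGG} and for functional data \cite{APT,CKR,BD}.

In applications separability is rarely exact, so the relevant question is how much is lost by imposing it. Genton \cite{Genton} measured this loss by the relative distance to the optimal separable approximation. Dette, Dierickx and Kutta \cite{DDK} developed the first inference for this measure, and their paper is our starting point. Related measures have since been studied for nonstationary functional time series \cite{vDD} and stationary random fields \cite{BDY}.

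The theory in \cite{DDK} concerns a fixed process. It requires summable moments of the scores, a unique optimal approximation and, for its confidence intervals, an inseparable covariance. Most importantly, it inserts the empirical covariance operator into the measure. This plug-in estimator may converge to $1$, the largest possible value, when the true value is $0$ (Example~\ref{ex}). The high-dimensional literature does not close this gap. The tests of Sung and Hoff \cite{SH} and of Masak, Mayrhofer and Radoji\v{c}i\'c \cite{MMR} concern exact separability. They are calibrated by simulation from a specified standardized distribution, and their consistency is studied for $p$ and $q$ of order $\sqrt n$. The bounds of Puchkin and Rakhuba \cite{PR} for estimating a sum of separable operators grow with the effective ranks of the factors.

In this paper we show that the deviation from separability is, in the minimax sense, no harder to estimate in infinite dimension than for $2\times2$ matrices. Let $D_R$ be the relative Hilbert--Schmidt distance from the covariance operator to the sums of $R$ separable operators. For independent observations we construct an estimator with
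\begin{equation}\label{intro}
\E(\hat D_R-D_R)^2\le c_0\,\frac{RK}{n}.
\end{equation}
The constant $c_0$ is absolute. The distribution enters only through a bound $K^2$ on the kurtosis of the inner product of two independent observations. In particular, \eqref{intro} holds with $K=3$ for every centered Gaussian distribution on every tensor product of two Hilbert spaces. We prove lower bounds that match \eqref{intro} in $n$ and $K$, and in $R$ up to a factor $\log^2(2R)$. The same rate holds in probability under the mixing condition of \cite{DDK}. To our knowledge, even the existence of a uniformly consistent estimator of $D_1$ was not known.

There are three mathematical difficulties. First, the empirical covariance operator is not close to the true one, so perturbation theory does not apply. We estimate instead a cosine transform of the singular values of the restacked covariance, using the trace of a long product of independent random operators. Its error is governed by the Hilbert--Schmidt norm of the covariance of the noise, whereas the error of the empirical covariance is governed by the trace. Second, $D_R$ is not differentiable when singular values coincide, and arbitrarily many of them may lie near the critical level. We use a variational formula and a smoothing kernel that admits a three-dimensional probabilistic representation. Third, the stochastic error must be controlled uniformly in the variational parameter without a logarithmic loss.

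Several ingredients have precedents. Products over distinct observations are used to estimate the Hilbert--Schmidt norm and higher spectral moments of a covariance matrix in \cite{CZZ,KV}, and spectral densities of noisy matrices in \cite{Adams}. Approximations of a matrix exponential by random products appear in \cite{Campbell,HNTW}. Estimating a nonsmooth functional through a smooth approximation, and proving lower bounds by matching moments, follows \cite{LNS,CL}. Koltchinskii \cite{Kol} estimates smooth trace functionals of Gaussian covariance operators, with bounds that depend on the effective rank. The new steps are the dimension-free linearization in Theorem~\ref{thm:lin} and the gap-free bound in Theorem~\ref{thm:abs}.

Section~\ref{sec2} introduces the measures of separability. Section~\ref{sec3} contains the estimator, the main results and their statistical consequences. Section~\ref{sec4} comments on computation and on finite samples. The proofs are given in the Appendix.

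\section{Deviations from separability in Hilbert spaces}\label{sec2}

\subsection{Operators and tensor products}

All Hilbert spaces are separable and, unless stated otherwise, real. We write $\HS(\HH_2,\HH_1)$ for the Hilbert--Schmidt operators from $\HH_2$ to $\HH_1$ and $\|\cdot\|_2$ for their norm. For a scalar random variable $Z$ we put $\|Z\|_{L^2}=(\E|Z|^2)^{1/2}$. The symbol $x\otimes y$ denotes the rank one operator $\langle y,\cdot\rangle x$, so that $\HH_1\otimes\HH_2=\HS(\HH_2,\HH_1)$. The tensor product of two operators is defined by $(A\ot B)(x\otimes y)=Ax\otimes By$. Operators of this form are called \emph{separable}.

Let $H=H_1\otimes H_2$ and $\HH_i=\HS(H_i,H_i)$. The \emph{restacking map} is the isometric isomorphism
\[
\Pi:\HS(H,H)\to\HS(\HH_2,\HH_1),\qquad \Pi[A\ot B]=A\otimes B .
\]
For $x\in H$, the operator $\Pi[x\otimes x]$ maps $B$ to $xBx^*$.

\subsection{Optimal approximations}

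Let $C\ne0$ be a covariance operator on $H$, and consider the singular value decomposition
\[
\Gamma:=\Pi[C]=\sum_j\gamma_j\,e_j\otimes f_j,\qquad \gamma_1\ge\gamma_2\ge\dots\ge0 .
\]
Beyond the rank of $\Gamma$ we set $\gamma_j$, $e_j$ and $f_j$ equal to zero. The operator $C_R=\sum_{j\le R}\gamma_j\,e_j\ot f_j$ is a best approximation of $C$ by a sum of $R$ separable operators \cite{vLP,MSP}. We define
\[
d_R:=\|C-C_R\|_2=\Big(\sum_{j>R}\gamma_j^2\Big)^{1/2},\qquad d_0:=\|C\|_2,\qquad D_R=D_R[C]:=\frac{d_R}{d_0}.
\]
In the notation of \cite{DDK}, $d_1^2=M^{\rm opt}[C]$ and $D_1^2=M^{\rm opt}_{\rm rel}[C]$. We work with the unsquared distance because this gives the stronger statement: an error of order $n^{-1/2}$ for $D_R$ means an error of order $D_Rn^{-1/2}+n^{-1}$ for $D_R^2$.

\begin{example}\label{ex}
In both parts the $n$ observations are independent, centered and Gaussian, and $C$ is exactly separable.

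(1) \emph{The plug-in estimator fails.} Let the $X_i$ be $p\times p$ matrices with independent standard normal entries, and let $\hat C_n=n^{-1}\sum_iX_i\otimes X_i$. The largest singular value of $\Pi[\hat C_n]$ is at most $n^{-1}\sum_i\|X_i\|_{\rm op}^2=O_\PP(p)$. On the other hand,
\[
\|\hat C_n\|_2^2\ge n^{-2}\sum_i\|X_i\|^4\ge(1+o_\PP(1))\,p^4/n .
\]
Hence $1-D_1[\hat C_n]^2=O_\PP(n/p^2)$. If $p^2/n\to\infty$, then $D_1[\hat C_n]\to1$ in probability, although $D_1[C]=0$.

(2) \emph{The optimal approximation cannot be estimated.} Let $C=P\ot Q$, where $Q$ is a fixed rank one projection and $P$ is a uniformly distributed projection of rank $p\ge2n$ in $\R^{2p}$. The sample reveals an $n$-dimensional subspace of the range of $P$. Given the sample, the rest of the range is uniformly distributed in the orthogonal complement of this subspace. The total posterior variance of $C$ is therefore $(p-n)p/(2p-n)\ge\|C\|_2^2/4$. So every estimator of $C=C_1$ has worst-case relative squared risk at least $1/4$.
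\end{example}

\section{Statistical inference}\label{sec3}

We first describe the model. We then solve the estimation problem for general independent random operators, and apply the solution to block averages of the data.

\subsection{Space-time data}

We observe $X_1,\dots,X_n$ from an $H$-valued time series with covariance operator $C=\E\,X_1\otimes X_1$. Its mixing coefficients are
\[
\phi(k)=\sup\big\{|\PP(B\mid A)-\PP(B)|:A\in\sigma(X_i,i\le0),\ \PP(A)>0,\ B\in\sigma(X_i,i\ge k)\big\}.
\]
If $X,X'$ are independent copies of $X_1$, then $\E\langle X,X'\rangle^2=d_0^2$. We put
\[
\kappa:=\frac{(\E\langle X,X'\rangle^4)^{1/2}}{\E\langle X,X'\rangle^2}\ \ge1 .
\]

\begin{assumption}\label{ass}~
\begin{itemize}
\item[(1)] $(X_i)_{i\in\mathbb Z}$ is strictly stationary and centered, and $0<\E\|X_1\|^4<\infty$.
\item[(2)] $\kappa\,\big(1+4\sum_{k\ge1}\sqrt{\phi(k)}\big)\le K<\infty$.
\end{itemize}
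\end{assumption}

\begin{rem}
Every nonzero process covered by \cite{DDK} satisfies Assumption~\ref{ass} for some $K$. For independent data, (2) reads $\kappa\le K$. If $\E\langle X,u\rangle^4\le L\langle Cu,u\rangle^2$ for all $u\in H$, then
\[
\E\langle X,X'\rangle^4\le L\,\E\langle CX',X'\rangle^2\le L^2d_0^4,
\]
where the second step is Minkowski's inequality in an eigenbasis of $C$. Thus $\kappa\le L$, and in particular $\kappa\le3$ for Gaussian data. For independent data an unknown mean is removed by passing to $(X_{2i}-X_{2i-1})/\sqrt2$. This preserves $C$ and increases $\kappa$ by a factor of at most $4$.
\end{rem}

\subsection{A dimension-free stochastic linearization}\label{sec32}

In this subsection $\HH_1,\HH_2$ are arbitrary Hilbert spaces. Let $Y_1,\dots,Y_{3N}$ be i.i.d.\ random elements of $\HS(\HH_2,\HH_1)$ with $\E\|Y_1\|_2^2<\infty$. Denote their mean by $\Gamma=\sum_j\gamma_j\,e_j\otimes f_j$, their covariance operator by $\Sigma$ and their average by $\bar Y$. As before, $d_R^2=\sum_{j>R}\gamma_j^2$. The noise level is any number $\eps>0$ such that
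\begin{equation}\label{eps}
\|\Sigma\|_2\le N\eps^2\qquad\text{and}\qquad\|\Gamma\|_2\le N^{3/4}\eps .
\end{equation}
Note that $\E\|\bar Y-\Gamma\|_2^2=\Tr[\Sigma]/(3N)$ may exceed $\eps^2$ by an arbitrarily large factor.

Our starting point is the elementary formula
\begin{equation}\label{var}
d_R^2=\max_{\tau\ge0}\{F(\tau)-R\tau^2\},\qquad F(\tau):=\sum_j\min(\gamma_j^2,\tau^2).
\end{equation}
Fourier inversion, applied to $x\mapsto(\tau^2-x^2)_+$, gives
\begin{equation}\label{fourier}
\min(x^2,\tau^2)=\int_0^\infty(1-\cos tx)\,w_\tau(t)\,dt,\qquad w_\tau(t):=\frac4\pi\,\frac{\sin\tau t-\tau t\cos\tau t}{t^3}.
\end{equation}
Hence $F$ is a linear transform of $S(t):=\sum_j(1-\cos t\gamma_j)$.

To estimate $S$, consider on the complexification of $\HH_1\oplus\HH_2$ the self-adjoint operators
\[
G=\begin{pmatrix}0&\Gamma\\\Gamma^*&0\end{pmatrix},\qquad A_l=\begin{pmatrix}0&Y_l\\Y_l^*&0\end{pmatrix},\qquad \bar A=\frac1{3N}\sum_{l=1}^{3N}A_l .
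\]
The nonzero eigenvalues of $G$ are $\pm\gamma_j$, so $S(t)=\frac12\Tr[I+\ii tG-e^{\ii tG}]$. With $z=\ii t/N$, we estimate each of the $N$ factors of $e^{\ii tG}=(e^{zG})^N$ from new observations:
\begin{align}
U_l(t)&:=I+\frac z3(A_{3l-2}+A_{3l-1}+A_{3l})+\frac{z^2}2A_{3l-2}A_{3l-1}+\frac{z^3}6A_{3l-2}A_{3l-1}A_{3l},\nonumber\\
\hat S(t)&:=\tfrac12\Tr\big[I+\ii t\bar A-U_1(t)\cdots U_N(t)\big].\label{Shat}
\end{align}
The operator in \eqref{Shat} is a linear combination of products of at least two Hilbert--Schmidt operators, so it is of trace class. Products of odd length have trace zero. Thus $\hat S$ is a real, even polynomial with $\hat S(0)=0$.

\begin{theo}\label{thm:lin}
Assume \eqref{eps} and put $\xi_j=\langle\bar Y-\Gamma,e_j\otimes f_j\rangle$. For $0\le t\le1/(4\eps)$,
\[
\hat S(t)=S(t)+t\sum_j\sin(t\gamma_j)\,\xi_j+r(t),\qquad\text{where }\ \|r(t)\|_{L^2}\le7t^2\eps^2 .
\]
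\end{theo}

Higher frequencies are removed by the taper $\chi(t)=(1-t)_+^4(1+4t)$ of Wendland \cite{Wendland}. For a bandwidth $h>0$ and $R\ge1$ we define
\begin{align}
\hat F(\tau)&:=\int_0^{1/h}\hat S(t)\,w_\tau(t)\,\chi(ht)\,dt,\label{Fhat}\\
\hat d_R^{\,2}&:=\max\big\{\hat F(\tau)-R\tau^2:\ \tau\ge0,\ \hat F(\tau)-R\tau^2\ge\tau^2/16\big\}.\label{dhat}
\end{align}
The maximum exists because $\hat F$ is continuous, vanishes at $0$ and grows at most linearly. The constraint in \eqref{dhat} excludes thresholds that are much larger than the estimate itself. This is what gives the correct rate when $d_R$ is small.

\begin{theo}\label{thm:abs}
Assume \eqref{eps}. For every $R\ge1$ and every $h\ge4\eps$,
\[
\|\hat d_R-d_R\|_{L^2}\le200\sqrt R\,h .
\]
\end{theo}

\subsection{Optimal estimation of the deviation from separability}\label{sec33}

Fix an integer $m\ge1$ with $10m^3\le n$, and let $N=\lfloor n/(10m-5)\rfloor$. We form $5N$ blocks of length $m$, omitting $m-1$ observations after each block:
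\[
\hat C_{(l)}:=\frac1m\sum_{i=1}^mX_{(l-1)(2m-1)+i}\otimes X_{(l-1)(2m-1)+i},\qquad Y_l:=\Pi[\hat C_{(l)}],\qquad l\le5N .
\]
For independent data one takes $m=1$. The last $2N$ blocks determine the scale,
\[
\hat d_0^{\,2}:=\max\Big\{0,\ \Big\langle\frac1N\sum_{l=3N+1}^{4N}Y_l,\ \frac1N\sum_{l=4N+1}^{5N}Y_l\Big\rangle\Big\}.
\]
From the first $3N$ blocks we compute $\hat d_R$ with the bandwidth $h=36\,\hat d_0\sqrt{K/n}$, and we set
\[
\hat D_R:=\min\{1,\hat d_R/\hat d_0\}.
\]
If $\hat d_0=0$ we put $\hat D_R=1$. The following theorem is our main result.

\begin{theo}\label{thm:main}
There is an absolute constant $c_0$ with the following property. For all Hilbert spaces $H_1,H_2$, all processes satisfying Assumption~\ref{ass}, all $R\ge1$ and all $x>0$,
\begin{equation}\label{main}
\PP\big(|\hat D_R-D_R|>x\big)\le\frac{c_0RK}{nx^2}+\frac nm\,\phi(m).
\end{equation}
If the observations are independent, then $\E(\hat D_R-D_R)^2\le c_0RK/n$.
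\end{theo}

Since $\sqrt{\phi}$ is nonincreasing and summable, $m^2\phi(m)\to0$. The last term in \eqref{main} therefore tends to zero for $m=\lfloor(n/10)^{1/3}\rfloor$, at a speed that depends only on the mixing coefficients.

We turn to optimality. Let $\mathcal P_K$ be the class of centered distributions on $H$ with $0<\E\|X\|^4<\infty$ and $\kappa\le K$. The minimax risk for $n$ independent observations is
\[
\mathcal R_n(R,K):=\inf_{\tilde D}\ \sup_{P\in\mathcal P_K}\E_P(\tilde D-D_R)^2 .
\]

\begin{theo}\label{thm:low}
Let $K\ge3$ and $R\ge1$.
\begin{itemize}
\item[i)] Suppose that $H_1$ and $H_2$ have dimension at least $R+1$ and that $n\ge RK$. Then $\mathcal R_n(R,K)\ge K/(40n)$. Moreover, for every test of $D_R=0$ against $D_R^2\ge K/(5n)$ in $\mathcal P_K$, the two maximal error probabilities sum to at least $1/2$.
\item[ii)] There are an absolute constant $c>0$ and integers $p_0(R)$ such that, if $H_1$ and $H_2$ have dimension at least $p_0(R)$,
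\[
\liminf_{n\to\infty}\ n\,\mathcal R_n(R,K)\ge\frac{c\,RK}{\log^2(2R)} .
\]
\end{itemize}
\end{theo}

For the distance to separability ($R=1$) and $n\ge K$, the minimax risk is thus of exact order $K/n$, with the same constants for all dimensions from $2$ to $\infty$. We do not know whether the logarithm in ii) can be removed.

\subsection{Statistical consequences}

Theorem~\ref{thm:main} immediately yields confidence intervals, and tests for the hypotheses
\begin{equation}\label{hyp}
\mathrm H_0:D_R\le\Delta\qquad\text{vs.}\qquad \mathrm H_1:D_R>\Delta .
\end{equation}
The choice $\Delta=0$, $R=1$ is the hypothesis of exact separability.

\begin{cor}\label{cor}
Let Assumption~\ref{ass} hold, let $\alpha\in(0,1)$ and $\Delta\ge0$, and put $x_\alpha=\{c_0RK/(n\alpha)\}^{1/2}$ and $\alpha_n=\alpha+n\phi(m)/m$. The interval $[\hat D_R-x_\alpha,\hat D_R+x_\alpha]$ contains $D_R$ with probability at least $1-\alpha_n$. The test that rejects the null hypothesis in \eqref{hyp} if $\hat D_R>\Delta+x_\alpha$ has level $\alpha_n$. Its power is at least $1-\alpha_n$ whenever $D_R>\Delta+2x_\alpha$.
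\end{cor}

By Theorem~\ref{thm:low}~i), $\sqrt{K/n}$ is the minimax separation rate for testing exact separability over $\mathcal P_K$.

Corollary~\ref{cor} needs a value for $K$ and is conservative. In the regular case both drawbacks disappear, and the pivot of \cite{DDK} becomes available in arbitrary dimension. Take the bandwidth $h=\hat d_0\,n^{-1/3}$, and with this bandwidth put
\[
\hat\tau^2:=\tfrac12\big(\hat d_{R-1}^{\,2}-\hat d_{R+1}^{\,2}\big)_+ .
\]
For $\lambda\in(0,1]$ let $N_\lambda=\lfloor\lambda N\rfloor$, and let $\hat F_\lambda$ be the statistic \eqref{Fhat} with $N_\lambda$ in place of $N$. Define
\[
\hat M(\lambda):=\frac{\hat F_\lambda(\hat\tau)-R\hat\tau^2}{\{3N_\lambda(3N_\lambda-1)\}^{-1}\sum_{l\ne l'\le3N_\lambda}\langle Y_l,Y_{l'}\rangle},
\qquad
\hat V^2:=\int\lambda^4\big(\hat M(\lambda)-\hat M(1)\big)^2d\nu(\lambda),
\]
where $\nu$ is a fixed probability measure with finite support in $(0,1)$.

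\begin{theo}\label{thm:piv}
Fix $R\ge1$, and allow $H_1,H_2$, the process and $m$ to depend on $n$. Suppose that Assumption~\ref{ass} holds with a fixed, possibly unknown $K$, that $n\phi(m)/m\to0$, and that $\gamma_R-\gamma_{R+1}\ge g\,d_0$ for a fixed $g>0$. Put $\Lambda=2\{(1-D_R^2)C-C_R\}/d_0^2$. Then for every $\lambda\in(0,1]$,
\begin{equation}\label{expansion}
\hat M(\lambda)-D_R^2=\frac1{3N_\lambda}\sum_{l=1}^{3N_\lambda}\langle\hat C_{(l)}-C,\Lambda\rangle+O_\PP(n^{-2/3}).
\end{equation}
Suppose in addition that the variables $m\langle\hat C_{(1)}-C,\Lambda\rangle^2$ are uniformly integrable in $n$, with means bounded away from zero. Then
\[
\frac{\hat M(1)-D_R^2}{\hat V}\ \stackrel d\to\ W:=\frac{\mathbb B(1)}{\{\int\lambda^2(\mathbb B(\lambda)-\lambda\mathbb B(1))^2d\nu(\lambda)\}^{1/2}},
\]
where $\mathbb B$ is a standard Brownian motion.
\end{theo}

Consequently $\hat M(1)\pm q_{1-\alpha/2}\hat V$ is an asymptotic $(1-\alpha)$-confidence interval for $D_R^2$, where $q_{1-\alpha/2}$ is the corresponding quantile of $W$. No relation between the dimensions and $n$ is needed.

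\section{Computational and finite sample aspects}\label{sec4}

For $p\times q$ data matrices, $A_l$ maps a pair of matrices $(B_1,B_2)$ to the average of $(X_iB_2X_i^\top,X_i^\top B_1X_i)$ over the $l$-th block. Applying $U_1(t)\cdots U_N(t)$ to one pair takes $O(npq(p+q))$ operations and $O(p^2+q^2)$ working memory. The trace in \eqref{Shat} requires $p^2+q^2$ such applications, and $\hat S$ has degree at most $3N$. The covariance operator is therefore never stored, although the number of operations exceeds that of fitting a separable model by partial traces.

The results of this paper are theoretical, and no simulations are reported. The value of $c_0$ produced by the proof is large, so Corollary~\ref{cor} is mainly a statement about rates. We have not optimized the constants or the division of the sample.

\appendix

\section{Proofs and technical details}

\subsection{Two auxiliary results}

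Let $Z$ be a random Hilbert--Schmidt operator on a complexified Hilbert space with $\E\|Z\|_2^2<\infty$, and let $Z'$ be an independent copy. Define
\[
\tn Z:=\big(\E|\langle Z,Z'\rangle|^2\big)^{1/4}.
\]
This is the Schatten $4$-norm of the operator $f\mapsto\E[fZ]$ defined on $L^2(\PP)$, so it satisfies the triangle inequality. If $Z$ is deterministic, then $\tn Z=\|Z\|_2$. If $Z$ is centered, then $\tn Z^2$ is the Hilbert--Schmidt norm of its covariance operator.

\begin{lem}\label{lem:prod}
Let $k\ge2$, let $Z_1,\dots,Z_k$ be independent operators as above, and let $V_0,\dots,V_k$ be deterministic contractions. Then $T=V_0Z_1V_1\cdots Z_kV_k$ satisfies
\[
\max\big\{\tn T,\ \|\Tr T\|_{L^2}\big\}\le\prod_{i=1}^k\tn{Z_i}.
\]
\end{lem}

\begin{proof}
Let $Z^c$ denote the complex conjugate of $Z$. Then
\[
\|\E[Z\ot Z^c]\|_2^2=\E\langle Z\ot Z^c,Z'\ot Z'^c\rangle=\tn Z^4 .
\]
By independence, $\E[T\ot T^c]$ is the ordered product of the contractions $V_i\ot V_i^c$ and the $k\ge2$ Hilbert--Schmidt operators $\E[Z_i\ot Z_i^c]$. Its trace norm is therefore at most $\prod_i\tn{Z_i}^2$. The trace norm dominates both its Hilbert--Schmidt norm, which is $\tn T^2$, and its trace, which is $\E|\Tr T|^2$. Trace and expectation may be interchanged because the trace norm of $T$ is at most $\prod_i\|Z_i\|_2\in L^2$.
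\end{proof}

The next lemma is a maximal inequality of the type studied in \cite{Moricz}.

\begin{lem}\label{lem:max}
Let $(\xi_j)$ be centered real random variables whose covariance matrix $\Omega$ satisfies $\|\Omega\|_2\le\eps^2$, and let $a\in\ell^2$. Then, with the supremum taken over all finite intervals $J$ of integers,
\[
\Big\|\sup_J\Big|\sum_{j\in J}a_j\xi_j\Big|\Big\|_{L^2}\le22\,\eps\,\|a\| .
\]
\end{lem}

\begin{proof}
By monotone convergence and scaling we may assume that there are finitely many indices and that $\eps=\|a\|=1$. Put $\mu_j=a_j^2+\sum_k\Omega_{jk}^2$, so that $\sum_j\mu_j\le2$. Let $Z(u)$, $u\in[0,2]$, be the polygonal line that starts at $0$, changes by $a_j\xi_j$ over the $j$-th of consecutive intervals of lengths $\mu_j$, and is constant afterwards.

For $u<v$ we have $Z(v)-Z(u)=\sum_j\theta_ja_j\xi_j$ with $\theta_j\in[0,1]$ and $\sum_j\theta_j\mu_j\le v-u$. By the Cauchy--Schwarz inequality,
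\[
\E(Z(v)-Z(u))^2\le\Big(\sum_j\theta_ja_j^2\Big)\Big(\sum_{j,k}\theta_j\theta_k\Omega_{jk}^2\Big)^{1/2}\le(v-u)^{3/2}.
\]
Now $\sup|Z|$ is at most the sum over $k\ge0$ of the largest absolute increment of $Z$ over the $2^k$ dyadic intervals of length $2^{1-k}$. Hence
\[
\big\|\sup|Z|\big\|_{L^2}\le\sum_{k\ge0}\big(2^k\,2^{3(1-k)/2}\big)^{1/2}<11 .
\]
Every sum over an interval is a difference of two values of $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lin}}

Put $\delta=\sqrt{2N}\,\eps$ and $\beta=\sqrt2\,N^{3/4}\eps$. Since $\langle A_1-G,A_2-G\rangle=2\langle Y_1-\Gamma,Y_2-\Gamma\rangle$, condition \eqref{eps} and $t\eps\le1/4$ give
\[
\tn{A_l-G}\le\delta\le\beta,\qquad\tn{\bar A-G}\le\eps,\qquad\|G\|_2\le\beta,\qquad|z|\beta=\sqrt2\,t\eps N^{-1/4}\le0.36 .
\]
Let $p(x)=1+x+x^2/2+x^3/6$ and $V:=\E U_l(t)=p(zG)$. For real $y$ with $|y|\le1$ we have
\[
|p(\ii y)|^2=1-\frac{y^4}{12}+\frac{y^6}{36}\le1,\qquad|p(\ii y)-e^{\ii y}|\le\frac{y^4}{24}.
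\]
Thus $V$ is a contraction, and for all integers $k\ge0$,
\begin{equation}\label{taylor}
|p(\ii y)^k-e^{\ii ky}|\le ky^4/24 .
\end{equation}

Write $U_l(t)=V+E_l$ and $E_l=zB_l+Q_l$, where $B_l=\frac13(A_{3l-2}+A_{3l-1}+A_{3l})-G$. Substitute $A_i=G+(A_i-G)$ in $Q_l$. This expresses $Q_l$ as $z^2/2$ times a sum of three products of two factors, plus $z^3/6$ times a sum of seven products of three factors. In each product the factors are independent, and at least one of them has the form $A_i-G$. By Lemma~\ref{lem:prod},
\begin{equation}\label{Q}
\max\big\{\tn{Q_l},\|\Tr[V^{l-1}Q_lV^{N-l}]\|_{L^2}\big\}\le\Big(\frac32+\frac76|z|\beta\Big)|z|^2\delta\beta\le2|z|^2\delta\beta .
\end{equation}
In particular, $\tn{E_l}\le2|z|\delta$.

For $J\subset\{1,\dots,N\}$ let $P_J$ be the ordered product with $E_l$ at the positions $l\in J$ and $V$ at all other positions. Expanding $U_1(t)\cdots U_N(t)=\sum_JP_J$ gives $-2\hat S(t)=T_0+T_1+T_2+T_3$, where
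\begin{align*}
T_0&=\Tr[V^N-I-\ii tG],&T_1&=z\sum_{l=1}^N\Tr[V^{l-1}B_lV^{N-l}-B_l],\\
T_2&=\sum_{l=1}^N\Tr[V^{l-1}Q_lV^{N-l}],&T_3&=\sum_{|J|\ge2}\Tr P_J .
\end{align*}

\emph{The term $T_0$.} Applying \eqref{taylor} to the eigenvalues of $G$, we get
\[
|T_0+2S(t)|=|\Tr[V^N-e^{\ii tG}]|\le N(|z|\beta)^4/24=(t\eps)^4/6 .
\]

\emph{The term $T_1$.} The operators $V^a-I$ are Hilbert--Schmidt, and $V^aBV^b-B=(V^a-I)BV^b+B(V^b-I)$. Cyclicity of the trace therefore gives
\[
T_1=\ii t\Tr[(V^{N-1}-I)(\bar A-G)].
\]
By \eqref{taylor} and $|e^{\ii y}-1|\le|y|$,
\[
\|V^{N-1}-e^{\ii tG}\|_2\le N(|z|\beta)^4/24+|z|\beta\le\tfrac32t\eps .
\]
By Lemma~\ref{lem:prod}, replacing $V^{N-1}$ with $e^{\ii tG}$ changes $T_1$ by at most $\frac32t^2\eps^2$ in $L^2$. The operator $\cos(tG)-I$ is block diagonal, whereas $\sin(tG)$ is off-diagonal with upper block $\sum_j\sin(t\gamma_j)\,e_j\otimes f_j$. Hence
\[
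\ii t\Tr[(e^{\ii tG}-I)(\bar A-G)]=-2t\sum_j\sin(t\gamma_j)\,\xi_j .
\]

\emph{The term $T_2$.} Its summands are independent and centered. By \eqref{Q},
\[
\|T_2\|_{L^2}\le2\sqrt N\,|z|^2\delta\beta\le4t^2\eps^2 .
\]

\emph{The term $T_3$.} The $E_l$ are independent and centered, and $\Tr P_J$ is linear in each $E_l$ with $l\in J$. So the summands are orthogonal in $L^2$. Put $x=N(2|z|\delta)^2=8t^2\eps^2\le1/2$. By Lemma~\ref{lem:prod},
\[
\E|T_3|^2\le\sum_{k\ge2}\binom Nk(2|z|\delta)^{2k}\le\sum_{k\ge2}\frac{x^k}{k!}\le x^2 .
\]

Altogether, $2\|r(t)\|_{L^2}\le(\frac1{96}+\frac32+4+8)\,t^2\eps^2\le14t^2\eps^2$. \qed

\subsection{Proof of Theorem~\ref{thm:abs}}\label{A3}

Write $d=d_R$, $s=\gamma_{R+1}\le d$, $\eta=8h$ and $\rho=\sqrt R\,\eta$.

\medskip\noindent\emph{Step 1: the smoothed functional.}
The function $k\mapsto\chi(\|k\|)$ is positive definite on $\R^3$ \cite{Wendland}. It is therefore the characteristic function of a random vector $\zeta=(\zeta_1,\zeta_2,\zeta_3)$, which has a density. Since $\chi(t)=1-10t^2+O(t^3)$, we have $\E\zeta_1^2=20$ and $h^2\E\|\zeta\|^2\le\eta^2$. Put $f_\tau(x)=\min(x^2,\tau^2)$ and
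\[
\psi_\tau(x):=\int_0^{1/h}(1-\cos tx)\,w_\tau(t)\chi(ht)\,dt,\qquad F_h(\tau):=\sum_j\psi_\tau(\gamma_j).
\]
With $\mathbf e=(1,0,0)$, we claim that for $x\ge0$
\begin{equation}\label{rep}
\psi_\tau(x)=\E f_\tau(x+h\zeta_1)-\E f_\tau(h\zeta_1),\qquad\psi_\tau'(x)=2x\,\PP(\|x\mathbf e+h\zeta\|\le\tau).
\end{equation}
The first identity follows from \eqref{fourier} and $\E\cos(t(x+h\zeta_1))=\cos(tx)\chi(ht)$. For the second, note that the indicator of the ball of radius $\tau$ in $\R^3$ has Fourier transform $\pi^2w_\tau(\|k\|)$. Fourier inversion in polar coordinates gives, for $x>0$,
\[
\PP(\|x\mathbf e+h\zeta\|\le\tau)=\frac{4\pi}{(2\pi)^3}\int_0^{1/h}t^2\,\frac{\sin tx}{tx}\,\chi(ht)\,\pi^2w_\tau(t)\,dt=\frac{\psi_\tau'(x)}{2x}.
\]

Let $T=(\tau-h\|\zeta\|)_+$. The first identity in \eqref{rep} shows that $\psi_\tau\le\tau^2$. The second shows that $2x\,\PP(x\le T)\le\psi_\tau'(x)\le2x$. Hence
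\begin{equation}\label{sandwich}
\E\min(x^2,T^2)\le\psi_\tau(x)\le\min(x^2,\tau^2).
\end{equation}
For $x>\tau$ we use $(\tau^2-y^2)_+\le2\tau(\tau-y)_+$, together with $(a-u)_+\le a^2/(4u)$ for $u>0$. The first identity in \eqref{rep} then gives
\begin{equation}\label{head}
\tau^2-\psi_\tau(x)\le\frac{10\tau h^2}{x-\tau}+20h^2\le\frac{\eta^2x}{x-\tau}.
\end{equation}

\medskip\noindent\emph{Step 2: the bias.}
By \eqref{var} and \eqref{sandwich},
\begin{equation}\label{biasup}
F_h(\tau)-R\tau^2\le d^2\qquad\text{for all }\tau\ge0 .
\end{equation}
We show that there is a $\tau_*\in[0,2d]$ with
\begin{equation}\label{biaslow}
F_h(\tau_*)-R\tau_*^2\ge d^2-5\rho d .
\end{equation}
If $d\le\rho$, take $\tau_*=0$. Now let $d>\rho$, so that $s>0$. From \eqref{sandwich} we obtain
\begin{equation}\label{factor}
\psi_\tau(x)\ge\min(x^2,s^2)\ \E\min(1,T^2/s^2).
\end{equation}

Suppose first that $Rs^2\le d^2$. Let $b=2\eta d/\sqrt R$ and $\tau_*^2=s^2+b\le3d^2$. Write $u=\tau_*-s$ and $a=h\|\zeta\|$, so that $b=u^2+2us$. For $\tau=\tau_*$ we have $s-T\le a-u$, and therefore
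\[
\Big(1-\frac{T^2}{s^2}\Big)_+\le\min\Big\{1,\frac{2(a-u)_+}s\Big\}\le\min\Big\{\frac{a^2}{u^2},\frac{a^2}{2us}\Big\}\le\frac{2a^2}b .
\]
Since $\sum_j\min(\gamma_j^2,s^2)=Rs^2+d^2\le2d^2$, inequality \eqref{factor} yields
\[
F_h(\tau_*)-R\tau_*^2\ge d^2-4d^2\eta^2/b-Rb=d^2-4\rho d .
\]

Suppose next that $Rs^2>d^2$. Let $u=s\rho/d\in(\eta,s)$ and $\tau_*=s-u$. For $j\le R$ we have $\gamma_j\ge s$, so \eqref{head} gives
\[
\tau_*^2-\psi_{\tau_*}(\gamma_j)\le\eta^2s/u=\rho d/R .
\]
For $j>R$ we use \eqref{factor}, the inequality $T^2\ge s^2-2s(s-T)$ and $\E(s-T)\le u+\eta\le2u$. They give $\psi_{\tau_*}(\gamma_j)\ge\gamma_j^2(1-4\rho/d)$. Summing over $j$ proves \eqref{biaslow}.

\medskip\noindent\emph{Step 3: the stochastic error.}
Since $h\ge4\eps$, Theorem~\ref{thm:lin} applies on $[0,1/h]$. The sequences $(\gamma_j)$ and $(\xi_j)$ are square summable, so sums and integrals may be interchanged. Using $|w_\tau(t)|\le8\tau/(\pi t^2)$ we find, for all $\tau\ge0$,
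\begin{equation}\label{decomp}
|\hat F(\tau)-F_h(\tau)-L(\tau)|\le\tau\,\Xi_0,
\end{equation}
where
\[
L(\tau):=\sum_j\psi_\tau'(\gamma_j)\xi_j,\qquad\Xi_0:=\frac8\pi\int_0^{1/h}\frac{|r(t)|}{t^2}\,dt .
\]
By Minkowski's inequality, $\|\Xi_0\|_{L^2}\le18\eps^2/h$. Let $\E_\zeta$ denote integration over $\zeta$ only. By \eqref{rep},
\begin{equation}\label{L}
L(\tau)=\E_\zeta\Big[\sum_{j\le R}f_\tau'(\gamma_j+h\zeta_1)\,\xi_j+2\sum_{j>R}\gamma_j\xi_j\,\mathbf 1\{\|\gamma_j\mathbf e+h\zeta\|\le\tau\}\Big].
\end{equation}
With suprema over intervals $J$ of integers, put
\[
\Xi_1:=\sup_{J\subset[1,R]}\Big|\sum_{j\in J}\xi_j\Big|,\qquad\Xi_2:=\sup_{J\subset(R,\infty)}\Big|\sum_{j\in J}\gamma_j\xi_j\Big| .
\]
The covariance matrix of $(\xi_j)$ is a compression of $\Sigma/(3N)$. Lemma~\ref{lem:max} thus gives $\|\Xi_1\|_{L^2}\le22\sqrt R\,\eps$ and $\|\Xi_2\|_{L^2}\le22\,d\,\eps$.

Because $(\gamma_j)$ is monotone, the indices for which $\gamma_j$ lies in a given real interval form an interval. For fixed $\zeta$, the set $\{x:\|x\mathbf e+h\zeta\|\le\tau\}$ is a real interval. Moreover, for $|y|\ne\tau$,
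\[
f_\tau'(y)=2\int_0^\tau\big(\mathbf 1\{v<y<\tau\}-\mathbf 1\{-\tau<y<-v\}\big)\,dv .
\]
It follows that the integrand in \eqref{L} is at most $4\tau\Xi_1+2\Xi_2$ in absolute value. Put $\Xi=\Xi_0+4\Xi_1+2\Xi_2/d$, where the last term is omitted if $d=0$. Then
\begin{equation}\label{noise}
|\hat F(\tau)-F_h(\tau)|\le(\tau+d)\,\Xi\quad\text{for all }\tau\ge0,\qquad\|\Xi\|_{L^2}\le137\sqrt R\,\eps .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
A maximizer in \eqref{dhat} satisfies $\tau\le4\hat d_R$. By \eqref{biasup} and \eqref{noise}, $\hat d_R^{\,2}-d^2\le4(\hat d_R+d)\,\Xi$. Hence $\hat d_R\le d+4\Xi$.

For the reverse inequality put $B=5\rho+3\Xi$. By \eqref{biaslow} and \eqref{noise},
\[
\hat F(\tau_*)-R\tau_*^2\ge d(d-B).
\]
If $B\le3d/4$, the right side is at least $d^2/4\ge\tau_*^2/16$. Then $\tau_*$ is admissible in \eqref{dhat}, and $\hat d_R\ge d-B$. If $B>3d/4$, then $d-\hat d_R\le d\le4B/3$. In all cases,
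\[
|\hat d_R-d|\le54\sqrt R\,h+4\Xi .
\]
The theorem follows from \eqref{noise} and $4\eps\le h$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{A4}

We use two standard facts on $\phi$-mixing \cite{Bradley}. Consider the past up to time $0$ and the future from time $k$ on. Their joint law is within total variation distance $\phi(k)$ of the product of their laws. Square integrable functions $Z_1$ of the past and $Z_2$ of the future satisfy $|\operatorname{Cov}(Z_1,Z_2)|\le2\sqrt{\phi(k)}\,\|Z_1\|_{L^2}\|Z_2\|_{L^2}$.

By the first fact and induction, the law of $(Y_1,\dots,Y_{5N})$ is within total variation distance $5N\phi(m)\le n\phi(m)/m$ of the law of independent copies of $Y_1$. By Markov's inequality it is therefore enough to prove $\E(\hat D_R-D_R)^2\le c_0RK/n$ when the blocks are independent.

Let $\Sigma_0$ be the uncentered second moment operator of $\Pi[X_1\otimes X_1]$. Then
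\[
\|\Sigma_0\|_2^2=\E\langle X\otimes X,X'\otimes X'\rangle^2=\E\langle X,X'\rangle^4=\kappa^2d_0^4 .
\]
By the second fact, the covariance operator $\Sigma$ of $Y_1$ satisfies
\[
0\le\Sigma\le\frac1m\Big(1+4\sum_{k\ge1}\sqrt{\phi(k)}\Big)\Sigma_0
\]
in the sense of quadratic forms. Hence $\|\Sigma\|_2\le Kd_0^2/m$. From $10m^3\le n$ we get $N\ge m^2$ and $mN\ge n/20$. The number $\eps:=d_0\sqrt{20K/n}$ thus satisfies
\[
N\eps^2\ge Kd_0^2/m\qquad\text{and}\qquad N^3\eps^4\ge NK^2d_0^4/m^2\ge d_0^4,
\]
which is \eqref{eps}. We may assume $\eps\le d_0$, since otherwise the claim follows from $|\hat D_R-D_R|\le1$.

The two averages that define $\hat d_0$ are independent, with mean $\Gamma$ and covariance operator $\Sigma/N$. Consequently,
\[
\E(\hat d_0^{\,2}-d_0^2)^2\le\frac2N\langle\Sigma\Gamma,\Gamma\rangle+\frac{\|\Sigma\|_2^2}{N^2}\le3d_0^2\eps^2,\qquad\text{and so}\qquad\E(\hat d_0-d_0)^2\le3\eps^2 .
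\]
The event $\mathcal A=\{|\hat d_0-d_0|\le d_0/2\}$ therefore has probability at least $1-12\eps^2/d_0^2$. On $\mathcal A$ we have $4\eps\le h\le13\eps$ and
\[
|\hat D_R-D_R|\le\frac2{d_0}\big(|\hat d_R-d_R|+|\hat d_0-d_0|\big).
\]
We apply Theorem~\ref{thm:abs} conditionally on the last $2N$ blocks, and bound the error by $1$ outside $\mathcal A$. This shows that $\E(\hat D_R-D_R)^2$ is at most an absolute constant times $R\eps^2/d_0^2=20RK/n$. \qed

\subsection{Proof of Theorem~\ref{thm:low}}

Let $(x_a)$ and $(y_b)$ be orthonormal systems in $H_1$ and $H_2$. Suppose that $X=\sum_{a,b}X_{ab}\,x_a\otimes y_b$ has centered, uncorrelated coefficients. Then $C=\sum_{a,b}\E X_{ab}^2\,(x_a\otimes x_a)\ot(y_b\otimes y_b)$, so the $\gamma_j$ are the singular values of the matrix $(\E X_{ab}^2)$. All distributions below are of this form.

\medskip\noindent\emph{Part i).}
Let $P_0$ be the law of $R^{-1/4}\sum_{j\le R}\sigma_j\,x_j\otimes y_j$, where the $\sigma_j$ are independent symmetric signs. Under $P_0$ we have $d_0=1$, $D_R=0$ and $\kappa^2\le3$. Put
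\[
\delta=\frac1{2n},\qquad\theta=\sqrt{\frac K{4n}},\qquad a^2=\frac{(1-\delta)\theta}\delta,
\]
and let $P_1=(1-\delta)P_0+\delta Q$, where $Q$ is the law of $\sigma_1a\,x_{R+1}\otimes y_{R+1}$. Under $P_1$ the nonzero singular values are $(1-\delta)R^{-1/2}$, with multiplicity $R$, and $(1-\delta)\theta$. Since $\theta^2\le1/(4R)$,
\[
D_R^2=\frac{\theta^2}{1+\theta^2}\ge\frac K{5n}.
\]
The supports of $P_0$ and $Q$ are orthogonal and $\delta\le1/6$. Under $P_1$ we therefore have
\[
\kappa^2\le\frac{3(1-\delta)^2+\delta^2a^8}{(1-\delta)^4}=\frac3{(1-\delta)^2}+\frac{K^2}4\le K^2 .
\]
The $n$-fold products of $P_0$ and $P_1$ are within total variation distance $n\delta=1/2$, which proves the statement on tests. Finally, integrate the inequality $x^2+(x-D)^2\ge D^2/2$ against the minimum of the two product measures. This gives $\mathcal R_n(R,K)\ge\frac18\cdot\frac K{5n}$.

\medskip\noindent\emph{Part ii).}
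By part i) we may assume that $R$ exceeds a large absolute constant. Let $J=2(R-1)$, and let $L$ be the smallest even integer with $2^L\ge2J$. We use \cite[Lemma~1]{CL} together with Bernstein's theorem on the polynomial approximation of $|y|$. They provide symmetric probability measures $\mu_0,\mu_1$ on $[-1,1]$ whose first $L$ moments agree and for which
\begin{equation}\label{CL}
\int|y|\,d\mu_1(y)-\int|y|\,d\mu_0(y)\ge c_1/L .
\end{equation}
Here and below $c_1,c_2,c_3$ are positive absolute constants.

Let $u_0=v_0=(1,\dots,1)^\top\in\R^p$, and let $u_1,v_1,\dots,u_J,v_J$ be independent and uniform on $\{\pm1\}^p$. Let $\mathcal G$ be the event that the Gram matrices of $(u_j/\sqrt p)_{j=0}^J$ and $(v_j/\sqrt p)_{j=0}^J$ both have spectrum in $[1-1/J,1+1/J]$. Fix $p=p_0(R)\ge8$ so large that $\PP(\mathcal G)\ge0.99$. From now on $n\to\infty$, with $R$, $K$ and $p$ fixed.

\emph{The priors.} Let $\varrho=8/(Kp)$ and $M=\lceil2n\varrho\rceil$. For $\Theta\in\R^{p\times p}$ let $P_\Theta$ be the law given by
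\[
X_{ab}=\sigma_{ab}\,B_{ab}\,\mathbf 1\{\Theta_{ab}+Z_{ab}>0\},
\]
with independent symmetric signs $\sigma_{ab}$, Bernoulli$(\varrho)$ variables $B_{ab}$ and standard normal variables $Z_{ab}$. Under prior $i\in\{0,1\}$ we take
\[
\Theta=(Mp)^{-1/2}\sum_{j=1}^J\theta_j\,u_jv_j^\top ,
\]
where the $\theta_j\ge0$ are i.i.d., independent of the vectors, and $4\theta_j^2-1$ has law $\mu_i$. Note that $\theta_j^2\le1/2$.

For large $n$, all $q_{ab}:=\E X_{ab}^2$ are at least $\varrho/4$ on the support of both priors, so that $d_0^2\ge4/K^2$. The variable $\langle X,X'\rangle$ is a sum of independent symmetric variables with values in $\{0,\pm1\}$. Its fourth moment is therefore at most $3d_0^4+d_0^2$. Hence $\kappa^2\le3+K^2/4$ and $P_\Theta\in\mathcal P_K$.

\emph{The priors cannot be distinguished.} With probability tending to one, each $B_{ab}$ equals $1$ in at most $M$ of the $n$ observations. Up to this event, the sample can be generated from $M$ independent copies of $\Theta+Z$. By sufficiency, it can then be generated from a single copy of $\sqrt M\,\Theta+Z$.

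Let $\ell_i$ be the density of $p^{-1/2}\theta_1u_1v_1^\top+Z$ under prior $i$, with respect to the law of $Z$. Let $\omega$ be a sum of $p$ independent symmetric signs, divided by $\sqrt p$. The likelihood ratios of two Gaussian shifts $W,W'$ have inner product $\exp\langle W,W'\rangle$. Expanding the exponential, as in the second moment method for spiked models \cite{PWBM}, gives
\[
\E(\ell_0(Z)-\ell_1(Z))^2=\sum_{k\ge0}\frac{(\E\omega^{2k})^2}{(2k)!}\big(\E_0\theta_1^{2k}-\E_1\theta_1^{2k}\big)^2\le\sum_{k>L}4^{-k}\le4^{-L}.
\]
Here we used $\E\omega^{2k}\le(2k-1)!!$ and the matching moments. The two laws with a single summand are thus within total variation distance $2^{-L-1}$. Adding an independent matrix does not increase this distance, so we may exchange the $J$ summands one at a time. The two marginal laws of the sample are therefore within distance $J2^{-L-1}+o(1)\le1/4+o(1)$.

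\emph{The values of $D_R$ are separated.} Expanding the normal distribution function at $0$ gives
\[
\frac2{\varrho p}\,(q_{ab})=\frac{u_0v_0^\top}p+\sqrt{\frac2{\pi Mp}}\ \sum_{j=1}^J\theta_j\,\frac{u_jv_j^\top}p+O(n^{-3/2}),
\]
where $2/(\pi Mp)\sim K/(8\pi n)$. On $\mathcal G$, the first $J+1$ singular values of the main term equal its ordered coefficients up to factors in $[1-1/J,1+1/J]$, and the others vanish. For large $n$, the quantity $8\pi nD_R^2/K$ hence differs by at most an absolute constant from the sum of the $J/2$ smallest $\theta_j^2$.

This sum equals $J\int_0^{1/2}\hat G^{-1}$, where $\hat G$ is the empirical distribution function of the $\theta_j^2$. Let $G_i$ be their distribution function under prior $i$. Then
\[
\E_i\Big|\int_0^{1/2}(\hat G^{-1}-G_i^{-1})\Big|\le\E_i\int|\hat G-G_i|\le J^{-1/2},\qquad\int_0^{1/2}G_i^{-1}=\frac18\Big(1-\int|y|\,d\mu_i\Big),
\]
where the last identity uses the symmetry of $\mu_i$. With prior probability at least $0.98$, the number $8\pi nD_R^2/(KJ)$ thus lies within $c_2J^{-1/2}$ of $\frac18(1-\int|y|\,d\mu_i)$.

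By \eqref{CL}, and because $R$ is large, the two resulting sets of values of $D_R$ are at distance at least $2w$, where $w=c_3\sqrt{KJ/n}/L$. Any estimator defines a test between the priors, by choosing the nearer set. Under one of the priors the estimator therefore errs by at least $w$ with probability at least $(3/4-0.04-o(1))/2\ge1/3$. Hence $\mathcal R_n(R,K)\ge w^2/3$ for large $n$. \qed

\subsection{Proof of Theorem~\ref{thm:piv}}

By scale invariance we may take $d_0=1$. As in Section~\ref{A4}, we may assume that the blocks are independent, and we condition on the last $2N$ of them. With probability tending to one, $h$ is of exact order $n^{-1/3}$. For fixed $\lambda$, condition \eqref{eps} holds with $N_\lambda$ in place of $N$ and some $\eps=O(n^{-1/2})$. We use the notation of Section~\ref{A3} for the first $3N_\lambda$ blocks.

Let $\tau_0^2=(\gamma_R^2+\gamma_{R+1}^2)/2$. Then $\gamma_{R+1}+g/2\le\tau_0\le\gamma_R-g/4$. By Theorem~\ref{thm:abs} and the bound on $\hat d_0$, we have $\hat\tau-\tau_0\to0$ in probability. So with probability tending to one,
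\[
\hat\tau\in\mathcal T:=[\gamma_{R+1}+g/5,\ \gamma_R-g/5]\subset[0,1].
\]
Put $\pi_h=\PP(h\|\zeta\|\ge g/5)=O(h^2)$, and let $\tau\in\mathcal T$. For $j\le R$, \eqref{head} gives $\tau^2-\psi_\tau(\gamma_j)\le5\eta^2/g$. For $j>R$, \eqref{sandwich} gives $\psi_\tau(\gamma_j)\ge(1-\pi_h)\gamma_j^2$. Together with \eqref{biasup}, this shows that
\[
F_h(\tau)-R\tau^2=d_R^2+O(h^2)\qquad\text{uniformly on }\mathcal T .
\]
If $h\|\zeta\|<g/5$, the integrand in \eqref{L} equals $2\sum_{j>R}\gamma_j\xi_j$. Hence
\[
\sup_{\tau\in\mathcal T}\Big|L(\tau)-2\sum_{j>R}\gamma_j\xi_j\Big|\le4\pi_h(\Xi_1+\Xi_2)=O_\PP(h^2).
\]
Finally, $\Xi_0=O_\PP(\eps^2/h)=O_\PP(n^{-2/3})$. Let $\bar C$ be the average of $\hat C_{(1)},\dots,\hat C_{(3N_\lambda)}$. By \eqref{decomp},
\[
\hat F_\lambda(\hat\tau)-R\hat\tau^2=d_R^2+2\langle\bar C-C,C-C_R\rangle+O_\PP(n^{-2/3}).
\]

The denominator of $\hat M(\lambda)$ equals $1+2\langle\bar C-C,C\rangle$ plus a degenerate $U$-statistic. The variance of the latter is $2\|\Sigma\|_2^2/\{3N_\lambda(3N_\lambda-1)\}=O(n^{-2})$. Both linear terms are $O_\PP(n^{-1/2})$, so expanding the ratio gives \eqref{expansion}.

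Let $\sigma_n^2=m\,\E\langle\hat C_{(1)}-C,\Lambda\rangle^2$. The additional assumptions imply Lindeberg's condition for the summands in \eqref{expansion}. Since $N\to\infty$ and $mN$ is of exact order $n$,
\[
\Big(\frac{\sqrt{3Nm}}{\sigma_n}\,\lambda\,\big(\hat M(\lambda)-D_R^2\big)\Big)_\lambda\ \stackrel d\to\ (\mathbb B(\lambda))_\lambda ,
\]
where $\lambda$ ranges over the support of $\nu$ together with the point $1$. The denominator of $W$ is almost surely positive, so the continuous mapping theorem completes the proof. \qed

\end{document}
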